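\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\pcal}{\mathcal{P}}
\newcommand{\qcal}{\mathcal{Q}}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\tr}{\operatorname{Trace}}
\newcommand{\szego}{Szeg\H{o} }
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{lem}[theo]{{\sc Lemma}}
\newtheorem{prop}[theo]{{\sc Proposition}}
\newtheorem{cor}[theo]{{\sc Corollary}}
\newenvironment{rem}{\medskip\noindent{\it Remark:\/} }{\medskip}
\numberwithin{equation}{section}

\title[Oda's conjecture up to a polylogarithmic factor]
{Lattice paths on toric manifolds: Oda's conjecture up to a
polylogarithmic factor}
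\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The exact formula of Shiffman, Tate and Zelditch for the \szego kernel of
a toric manifold requires the lattice path partition function of the
moment polytope to be positive. That it always is positive is Oda's
conjecture. Equivalently, for each half-integral point $p$ of a Delzant
polytope $P$, the symmetric body $P\cap(2p-P)$ should contain a lattice
point. We prove this in every dimension $m$, after dilating the body about
$p$ by a factor $O(\log^7m\,\log n)$, where $n$ is the number of facets.
Singular simplices can require a factor of order $m$. We also show that
Oda's conjecture holds exactly outside a boundary layer of polylogarithmic
thickness. Both results follow from a bound on the covering radius of
$P\cap(2p-P)$. As further applications, we obtain an approximate form of
Ewald's conjecture on Fano polytopes and a non-vanishing theorem for
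adjoint line bundles.
\end{abstract}

\maketitle

\section{Introduction}

On a toric manifold, questions about sections of a positive line bundle
become questions about lattice points. Let $P\subset\R^m$ be a Delzant
(that is, smooth) lattice polytope, and let $(M_P,L_P)$ be the associated
polarized manifold. The monomials $\chi_\al$, $\al\in NP\cap\Z^m$, form a
basis of $H^0(M_P,L_P^N)$. Shiffman, Tate and Zelditch \cite{STZ} wrote
the \szego kernel of $L_P^N$ as a Fourier multiplier applied to the $N$-th
power of a kernel pulled back from projective space. The eigenvalue of the
multiplier on $\chi_\al$ is $1/(\pcal_N(\al)\qcal_N(\al))$, where
$\qcal_N(\al)=\|\chi_\al\|^2$ and
\begin{equation}\label{partition}
\pcal_N(\al)=\#\{(\beta_1,\dots,\beta_N)\in(P\cap\Z^m)^N:\
\beta_1+\dots+\beta_N=\al\}.
\end{equation}
Their formula therefore rests on the assertion
\begin{equation}\label{oda}
\pcal_N(\al)\ge1\qquad\text{for all }N\ge1\text{ and }\al\in NP\cap\Z^m .
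\end{equation}

In \cite[\S2.1]{STZ}, \eqref{oda} is inferred from the smoothness of
$M_P$. Smoothness does give it once $N$ is large in terms of $P$. But the
assertion for all $N$, which is the projective normality of $(M_P,L_P)$,
is a well-known open problem of Oda \cite{Od}. It holds in dimensions at
most three (see \cite{CL}) and for smooth reflexive polytopes of dimension
at most nine \cite{QT}. It also holds for the dilates $rP$ with
$r\ge m-1$ \cite{EW,BGT}, and when the edges of $P$ are long compared with
$m$ \cite{Gu}. These last two results apply equally to singular
polytopes, and so they do not show what smoothness contributes in high
dimensions.

In this article we prove Oda's conjecture up to a polylogarithmic factor,
with no hypothesis on the Delzant polytope. To state the result, write
$$P=\{u\in\R^m:\ \ell_i(u)\ge0,\ 1\le i\le n\},\qquad
\ell_i(u)=\langle v_i,u\rangle+\kappa_i,$$
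where $v_1,\dots,v_n\in\Z^m$ are the primitive inward normals of the $n$
facets. To a point $p\in P$ we attach its {\it depth\/} and its {\it
Macbeath region\/} \cite{Ma}:
\begin{align}
\delta(p)&=\min\{\ell_i(p):\ \ell_i(p)>0\},\label{depth}\\
K_p&=(P-p)\cap(p-P)=\{z:\ |\langle v_i,z\rangle|\le\ell_i(p),\
1\le i\le n\}.\label{macbeath}
\end{align}
Thus $p+K_p$ is the largest subset of $P$ that is symmetric about $p$.
The volume of $K_p$ is taken in its linear span, normalized by the lattice
there. Throughout, we put
\begin{equation}\label{A}
A=A(m,n)=C\,(\log 2m)^7\,\log 2n ,
\end{equation}
where $C$ is a sufficiently large absolute constant; in particular
$A\ge1$.

\begin{theo}\label{PATHS}
Let $P\subset\R^m$ be a Delzant polytope with $n$ facets, let $N\ge2$ and
$\al\in NP\cap\Z^m$, and put $p=\al/N$.
\begin{enumerate}
\item[\rm(i)] The point $\al$ is a sum of $N$ lattice points of
$p+2NA\,K_p$.
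\item[\rm(ii)] If $\delta(p)\ge16A$, then $\al$ is a sum of $N$ lattice
points of $P$. More precisely,
$\pcal_N(\al)\ge\vol(\frac14K_p)^{N-1}\ge1$.
\end{enumerate}
\end{theo}

The case $N=2$ of (i), with the factor $1$ in place of $4A$, is
equivalent to the whole of Oda's conjecture. The equivalence persists if
one considers only polytopes with $n\le2m$ (Proposition \ref{ONE}), and
for these $A=O(\log^8m)$. For an arbitrary lattice polytope and $N=2$, the
factor $m$ suffices, and there are simplices that need $(m+1)/2$ (see
\S\ref{s-one}). So smoothness lowers the factor from linear to
polylogarithmic. Part (ii) involves no dilation. It says that a monomial
section of $L_P^N$ is a product of sections of $L_P$ whenever its order of
vanishing along each invariant divisor is either zero or at least $16AN$.

Theorem \ref{PATHS} is a consequence of the following estimate, which is
our main result. Recall that the {\it covering radius\/} of a convex body
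$D\subset\R^m$ is
$$\mu(D)=\min\{\la\ge0:\ \la D+\Z^m=\R^m\}.$$

\begin{theo}\label{COVER}
For every interior point $p$ of a Delzant polytope $P\subset\R^m$ with $n$
facets,
$$\mu(K_p)\le\max\left\{\frac A{\delta(p)},\
\sqrt{\frac A{\delta(p)}}\right\}.$$
\end{theo}

Neither power of $\delta(p)$ can be improved (see \S\ref{s-cover}).

A second application concerns toric Fano manifolds, for which one can take
$\kappa_1=\dots=\kappa_n=1$. Ewald \cite{Ew} conjectured that the vectors
$z\in\Z^m$ with $|\langle v_i,z\rangle|\le1$ for all $i$ include a basis
of $\Z^m$. See \cite{CPS} for this conjecture and its relation to Oda's.
The best general bound we know of is due to \O bro \cite{Ob}, who found a
basis with $|\langle v_i,z\rangle|\le m$.

\begin{theo}\label{FANO}
Let $v_1,\dots,v_n$ be the ray generators of a toric Fano manifold of
dimension $m$. There is an absolute constant $C'$ such that:
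\begin{enumerate}
\item[\rm(i)] $\Z^m$ is generated by the lattice vectors $z$ with
$\max_i|\langle v_i,z\rangle|\le C'(\log2m)^8$;
\item[\rm(ii)] $\Z^m$ has a basis of vectors $z$ with
$\max_i|\langle v_i,z\rangle|\le C'\sqrt m\,(\log2m)^9$.
\end{enumerate}
\end{theo}

The method also compares two invariants of adjunction theory \cite{DHNP}.
The {\it codegree\/} $\cd(P)$ is the least positive integer $s$ for which
$K_{M_P}\otimes L_P^s$ has a section, that is, for which $sP$ has an
interior lattice point. Its numerical counterpart is
$\tau(P)=1/\max_{p\in P}\min_i\ell_i(p)$, the least real $t$ for which
$K_{M_P}+tL_P$ is pseudo-effective. One always has
$\tau(P)\le\cd(P)\le m+1$.

\begin{theo}\label{ADJ}
Every Delzant polytope $P\subset\R^m$ satisfies
$\cd(P)\le C''(\log2m)^6\,\tau(P)+1$, with an absolute constant $C''$.
\end{theo}

We stress that we do not settle Oda's conjecture or Ewald's. Our constants
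depend on that of Theorem \ref{RR} below and are not computed. Theorem
\ref{PATHS}(i) improves on the elementary factor $m$ only when $m$ is
large and $\log n$ is small compared with $m/\log^7m$.

The proof of Theorem \ref{COVER} starts from the subspace flatness theorem
of Reis and Rothvoss \cite{RR}. It reduces the problem to a lower bound
for the volume of each lattice projection of $K_p$. To get this bound, we
restrict the support function of $P$ to an affine subspace and count its
domains of linearity in two ways. Because $P$ is smooth and $p$ is deep,
each domain is small, so there must be many. Because $P$ is integral,
their slopes are distinct points of a lattice coset, so they need room.
The resulting inequality involves the covering radius again, but to a
lower power, and can be solved for it.

Playing the number of vertices of a lattice polytope against its volume
goes back to Andrews \cite{An}. The affine subspace is chosen by an
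extremal argument of the kind used by John and by Lewis \cite{Le}. The
closest work on Oda's conjecture that we know is the three-dimensional
proof of Curtis and Liu \cite{CL}, which treats points near a facet
separately and uses a lattice width estimate for the others.

\section{Background on Delzant polytopes and covering radii}

We identify $\R^m$ with its dual. The Euclidean unit ball is denoted by
$B$, the polar of a convex body $D$ by $D^\circ$, and the transpose of a
linear map $T$ by $T^*$. We write $T^{-*}=(T^{-1})^*$. For toric geometry
we refer to \cite{Fu}.

\subsection{The support function}\label{s-support}

The Delzant condition says that at each vertex $u$ the normals $v_i$ with
$\ell_i(u)=0$ form a basis of $\Z^m$. Let $I(u)$ be the set of these
indices, and let $\{e_i^u\}_{i\in I(u)}\subset\Z^m$ be the dual basis. The
normal cone
$$\sigma_u=\{v:\ \langle v,e_i^u\rangle\ge0\text{ for }i\in I(u)\}$$
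consists of the linear functions that attain their minimum over $P$ at
$u$. These cones cover $\R^m$.

For an interior point $p$, we put
$$h(v)=\max_{u\in P}\langle v,p-u\rangle .$$
This function is sublinear and nonnegative, and $h(v_i)=\ell_i(p)$. If
$v\in\sigma_u$, then expanding $v$ in the basis $\{v_i\}_{i\in I(u)}$
gives
\begin{equation}\label{hcone}
h(v)=\langle v,p-u\rangle=\sum_{i\in I(u)}\langle v,e_i^u\rangle\,\ell_i(p)
\ \ge\ \delta(p)\sum_{i\in I(u)}\langle v,e^u_i\rangle .
\end{equation}

Boundary points cause no difficulty. Suppose that $p$ lies in the relative
interior of a face $F$. Then $F$ is a Delzant polytope for the lattice in
its affine span. It has at most $n$ facets, and their primitive defining
functions are restrictions of some of the $\ell_i$. Hence the depth of $p$
in $F$ is at least $\delta(p)$. Moreover $K_p=(F-p)\cap(p-F)$. Since
$A(m,n)$ increases with $m$ and $n$, Theorem \ref{COVER} will therefore
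hold for every $p\in P$, provided the covering radius is taken in the
linear span of $K_p$.

\subsection{Covering radii}

A {\it lattice projection\/} is a linear map $\pi:\R^m\to\R^k$, with
$1\le k\le m$, such that $\pi(\Z^m)=\Z^k$. If $\la=\mu(D)$, then
$\la\,\pi(D)+\Z^k=\R^k$. In particular $\la\ge\vol(\pi D)^{-1/k}$. Kannan
and Lov\'asz \cite{KL} asked how far this bound can be from the truth. The
following answer is built on the reverse Minkowski theorem of Regev and
Stephens-Davidowitz \cite{RS}.

\begin{theo}[Reis--Rothvoss \cite{RR}]\label{RR}
There is an absolute constant $C_0$ such that every convex body
$D\subset\R^m$ satisfies
$$\mu(D)\le C_0(\log2m)^3\,\sup_\pi\ \vol(\pi D)^{-1/k},$$
where the supremum is over all lattice projections $\pi:\R^m\to\R^k$.
\end{theo}

We shall use two elementary facts. First, if $D\subset\R^k$ is compact and
$D+\Z^k=\R^k$, then $D$ contains a measurable set $\Omega$ whose lattice
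translates partition $\R^k$, and $\vol\Omega=1$. Second, for $\la\ge0$ and
$a>0$,
\begin{equation}\label{solve}
\la^2\le\tfrac a2\,(1+\la)\quad\Longrightarrow\quad
\la\le\max\{a,\sqrt a\},
\end{equation}
as one sees by treating $\la\le1$ and $\la\ge1$ separately.

\subsection{Two volume estimates}

The next lemma is standard; sharper versions are in \cite{CP}. We put
$\rho_q=\sqrt{2\log4q}$.

\begin{lem}\label{VOL}
Let $\theta_1,\dots,\theta_q\in\R^k$ have length at most $1$. Then:
\begin{enumerate}
\item[\rm(i)] $\vol\{\xi:\ |\langle\theta_i,\xi\rangle|\le1\text{ for all }
i\}\ge\rho_q^{-k}$;
\item[\rm(ii)] $\vol\big(s\conv\{\pm\theta_i\}+tB\big)^{1/k}\le
6\,(s\rho_q/k+t/\sqrt k)$ for all $s,t\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $g$ be a standard Gaussian vector in $\R^k$. For each $i$, the event
$|\langle\theta_i,g\rangle|>\rho_q$ has probability at most
$2e^{-\rho_q^2/2}=1/(2q)$. So the dilate by $\rho_q$ of the set in (i) has
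Gaussian measure at least $\frac12$. Its volume is then at least
$\frac12(2\pi)^{k/2}\ge1$, which proves (i).

For (ii), let $h_D$ be the support function of a convex body $D$. By
Urysohn's inequality,
$$\vol(D)^{1/k}\le\vol(B)^{1/k}\,\frac{\E\,h_D(g)}{\E|g|}
\le\frac6k\,\E\,h_D(g),$$
since $\vol(B)^{1/k}\le\sqrt{2\pi e/k}$ and $\E|g|\ge\sqrt{2k/\pi}$. It
remains to use $\E\max_i|\langle\theta_i,g\rangle|\le\sqrt{2\log2q}$ and
$\E|g|\le\sqrt k$.
\end{proof}

\section{The support function along an affine subspace}

In this section we prove the inequality on which all of our results
depend. It is the only step in the proof of Theorem \ref{COVER} that uses
the Delzant condition. We fix an interior point $p\in P$ and write
$\delta=\delta(p)$.

\subsection{Counting the domains of linearity}

Let $\pi:\R^m\to\R^k$ be a lattice projection and let $b\in\R^m$. We
consider the convex, piecewise linear function
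\begin{equation}\label{f}
f(\eta)=h(b+\pi^*\eta)
=\max_{u}\big[\langle b,p-u\rangle+\langle\eta,\pi(p-u)\rangle\big],
\qquad\eta\in\R^k,
\end{equation}
where $u$ runs over the vertices of $P$.

\begin{lem}\label{COUNT}
Let $Z,G,D\subset\R^k$ be compact convex sets and let $H>0$. Suppose that
\begin{enumerate}
\item[\rm(a)] $f\le H$ on $Z$;
\item[\rm(b)] $G$ contains every subgradient of $f$ at every point of $Z$;
\item[\rm(c)] $D+\Z^k=\R^k$.
\end{enumerate}
Then
$$\vol(Z)\le\frac{H^k}{k!\,\delta^k}\,\vol(G+D).$$
\end{lem}

\begin{proof}
Among the vertices having a given image under $\pi$, keep one for which
$\langle b,p-u\rangle$ is largest. The maximum in \eqref{f} is unchanged
if $u$ runs over the vertices kept. For such a vertex, let
$$Z_u=\{\eta\in Z:\ b+\pi^*\eta\in\sigma_u\}$$
be the set of $\eta\in Z$ for which $u$ attains the maximum. These sets
cover $Z$. Let $V$ be the set of vertices kept for which
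$Z_u\neq\emptyset$.

We first bound the size of each $Z_u$. The vectors $\pi e_i^u$,
$i\in I(u)$, span $\R^k$, so we may choose $I'\subset I(u)$ for which
$\{\pi e_i^u\}_{i\in I'}$ is a basis of $\R^k$. Consider the affine map
$\R^k\to\R^{I'}$ with components
$$\eta\ \longmapsto\ \langle b+\pi^*\eta,e_i^u\rangle
=\langle b,e_i^u\rangle+\langle\eta,\pi e_i^u\rangle,\qquad i\in I'.$$
Its determinant is a nonzero integer, because $\pi e_i^u\in\Z^k$. On
$Z_u$ all the numbers $\langle b+\pi^*\eta,e_i^u\rangle$, $i\in I(u)$, are
nonnegative. By \eqref{hcone} and (a), their sum is at most $H/\delta$. So
the map sends $Z_u$ into a simplex of volume $(H/\delta)^k/k!$, and
\begin{equation}\label{cell}
\vol(Z_u)\le\frac{H^k}{k!\,\delta^k}\,.
\end{equation}

Next we bound $\#V$. If $u\in V$, then $\pi(p-u)$ is a subgradient of $f$
at the points of $Z_u$, so it lies in $G$. The points $\pi(p-u)$,
$u\in V$, are distinct, and their differences lie in $\Z^k$. Let
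$\Omega\subset D$ be a fundamental domain for $\Z^k$. The sets
$\pi(p-u)+\Omega$ are then disjoint subsets of $G+D$, each of volume $1$.
Hence $\#V\le\vol(G+D)$. Together with \eqref{cell}, this proves the
lemma.
\end{proof}

\subsection{Proof of Theorem \ref{ADJ}}

The case $b=0$ of the lemma bounds the covering radius of $P$ itself.

\begin{prop}\label{WHOLE}
There is an absolute constant $C''$ such that, with $A_0=C''(\log2m)^6$,
$$\mu(P)\le\max\big\{A_0/\delta,\ \sqrt{A_0/\delta}\big\}.$$
\end{prop}

\begin{proof}
Let $\la=\mu(P)=\mu(p-P)$, and let $\pi$ be a lattice projection. We apply
Lemma \ref{COUNT} with
$$b=0,\qquad G=\pi(p-P),\qquad Z=G^\circ,\qquad D=\la G,\qquad H=1 .$$
The hypotheses hold because $f$ is the support function of $G$. We obtain
$$\vol(G^\circ)\le\frac{(1+\la)^k}{k!\,\delta^k}\,\vol(G).$$
The Bourgain--Milman inequality \cite{BM} states that
$\vol(G)\vol(G^\circ)\ge c^k/k!$ for every convex body $G\subset\R^k$ with
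$0$ in its interior, where $c>0$ is absolute. Therefore
$\vol(\pi P)^{-2/k}\le(1+\la)/(c\delta)$. By Theorem \ref{RR},
$$\la^2\le C_0^2(\log2m)^6\,\frac{1+\la}{c\,\delta}\,,$$
and we conclude by \eqref{solve}.
\end{proof}

To deduce Theorem \ref{ADJ}, choose $p$ with $\min_i\ell_i(p)=1/\tau(P)$
and let $s=\lfloor A_0\tau(P)\rfloor+1$. The point $sp$ has depth greater
than $A_0$ in $sP$, so $\la=\mu(sP)<1$. Every translate of $\la sP$
contains a lattice point, and the translate $sp+\la(sP-sp)$ lies in the
interior of $sP$. Hence $\cd(P)\le s$.\qed

\section{Macbeath regions}

The argument just given does not apply directly to $K_p$. This body is not
a lattice polytope, and $\pi(K_p)$ may be far smaller than the Macbeath
region of $\pi(p)$ in $\pi(P)$. We overcome this by using Lemma
\ref{COUNT} with a vector $b\ne0$ adapted to $\pi$. Throughout the
section, $p$ is an interior point and
$$w_i=\frac{v_i}{\ell_i(p)},\qquad
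K=K_p=\{z:\ |\langle w_i,z\rangle|\le1,\ 1\le i\le n\}.$$
Note that $h(w_i)=1$.

\subsection{An extremal linear lift}

The following lemma expresses the vectors of $\pi^*\R^k$ as combinations
of the $w_i$, with coefficients that depend linearly on the vector.

\begin{lem}\label{LIFT}
Let $\pi:\R^m\to\R^k$ be a surjective linear map. There exist an
invertible linear map $T$ of $\R^k$, a set $J\subset\{1,\dots,n\}$ with
$\#J\le m^2$, numbers $c_i>0$ and unit vectors $\theta_i\in\R^k$
$(i\in J)$ such that:
\begin{enumerate}
\item[\rm(i)] $\sum_{i\in J}c_i=k$, and the $\theta_i$ span $\R^k$;
\item[\rm(ii)] $\pi^*T^{-*}\xi=\sum_{i\in J}c_i\langle\theta_i,\xi\rangle
w_i$ for all $\xi\in\R^k$;
\item[\rm(iii)] $\pi(K)\subset\sqrt k\;T(B)$;
\item[\rm(iv)] $\vol(\pi K)\ge\rho_n^{-k}\det T>0$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider the linear maps $S:\R^k\to\R^m$ that satisfy $|S^*w_i|\le1$ for
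$1\le i\le n$. They form a compact neighborhood of $0$, since the $w_i$
span $\R^m$. Choose such an $S$ maximizing $\det(\pi S)$; the maximum is
positive because $\pi$ is onto. Put $T=\pi S$ and $\theta_i=S^*w_i$ for
$1\le i\le n$.

The constraints are convex and hold strictly at $0$, so the Lagrange
multiplier rule applies to $\log\det(\pi S)$. It gives numbers $c_i\ge0$,
vanishing unless $|\theta_i|=1$, such that
\begin{equation}\label{lagrange}
\tr(T^{-1}\pi X)=\sum_ic_i\langle w_i,X\theta_i\rangle
\qquad\text{for all linear }X:\R^k\to\R^m .
\end{equation}
This is an identity in a vector space of dimension $km\le m^2$. By
Carath\'eodory's theorem for cones, we may assume that $J=\{i:c_i>0\}$ has
at most $m^2$ elements.

Taking $X=\langle\xi,\cdot\,\rangle z$ in \eqref{lagrange}, we find
\begin{equation}\label{bilinear}
\langle\xi,T^{-1}\pi z\rangle
=\sum_{i\in J}c_i\langle\theta_i,\xi\rangle\langle w_i,z\rangle,
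\qquad\xi\in\R^k,\ z\in\R^m,
\end{equation}
which is (ii). Setting $z=S\xi$ gives
$|\xi|^2=\sum_{i\in J}c_i\langle\theta_i,\xi\rangle^2$. Hence the
$\theta_i$, $i\in J$, span $\R^k$, and summing over an orthonormal basis
yields $\sum c_i=k$. This proves (i).

If $z\in K$, then by \eqref{bilinear} and the Cauchy--Schwarz inequality,
$$\langle\xi,T^{-1}\pi z\rangle\le
\sum_{i\in J}c_i|\langle\theta_i,\xi\rangle|\le\sqrt k\,|\xi| ,$$
which proves (iii). Finally, $S$ maps the set
$\{\xi:|\langle\theta_i,\xi\rangle|\le1,\ 1\le i\le n\}$ into $K$. So
$\pi(K)$ contains the image of this set under $T$, and (iv) follows from
Lemma \ref{VOL}(i).
\end{proof}

\subsection{Proof of Theorem \ref{COVER}}\label{s-cover}

Let $\la=\mu(K)$ and $\delta=\delta(p)$. Fix a lattice projection
$\pi:\R^m\to\R^k$, and take $T,J,c_i,\theta_i$ from Lemma \ref{LIFT}. We
put $\rho=\rho_{m^2}=2\sqrt{\log2m}$ and
$$b=\sum_{i\in J}c_iw_i,\qquad
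\Xi=\{\xi\in\R^k:\ |\langle\theta_i,\xi\rangle|\le1\text{ for }i\in J\}.$$
Then $\Xi$ is a symmetric convex body, and
$\Xi^\circ=\conv\{\pm\theta_i:i\in J\}$.

Let $f$ be the function \eqref{f}. By Lemma \ref{LIFT}(ii),
$$b+\pi^*T^{-*}\xi=\sum_{i\in J}c_i\big(1+\langle\theta_i,\xi\rangle\big)w_i .$$
For $\xi\in\Xi$, the coefficient of $w_i$ lies between $0$ and $2c_i$.
Since $h$ is sublinear and nonnegative and $h(w_i)=1$, it follows that
\begin{equation}\label{bounded}
0\le f(T^{-*}\xi)\le2k\qquad\text{for }\xi\in\Xi .
\end{equation}

We apply Lemma \ref{COUNT} with
$$Z=T^{-*}(\tfrac12\Xi),\qquad G=4k\,T(\Xi^\circ),\qquad
D=\la\,\pi(K),\qquad H=2k .$$
Hypothesis (a) is contained in \eqref{bounded}, and (c) holds by the
definition of $\la$. To check (b), let $g$ be a subgradient of $f$ at
$T^{-*}\xi$, where $\xi\in\frac12\Xi$. For every $\zeta\in\Xi$ we have
$\xi+\frac12\zeta\in\Xi$, and so \eqref{bounded} gives
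$$\tfrac12\langle T^{-1}g,\zeta\rangle
\le f\big(T^{-*}(\xi+\tfrac12\zeta)\big)-f(T^{-*}\xi)\le2k .$$
Thus $g\in G$, as required.

We now estimate the two volumes in the conclusion of Lemma \ref{COUNT}.
By Lemma \ref{VOL}(i),
$$\vol(Z)\ge\frac{(2\rho)^{-k}}{\det T}\,.$$
By Lemmas \ref{LIFT}(iii) and \ref{VOL}(ii),
$$\vol(G+D)\le\det T\cdot\vol\big(4k\,\Xi^\circ+\la\sqrt k\,B\big)
\le\det T\cdot\big(6(4\rho+\la)\big)^k .$$
Since $(2k)^k/k!\le(2e)^k$, Lemma \ref{COUNT} yields
$$(\det T)^{-2/k}\le\frac{24e\,\rho\,(4\rho+\la)}{\delta}
\le96e\,\rho^2\,\frac{1+\la}{\delta}\,.$$
We combine this with Lemma \ref{LIFT}(iv), using $\rho^2=4\log2m$ and
$\rho_n^2\le4\log2n$:
\begin{equation}\label{projection}
\vol(\pi K)^{-2/k}\le1536e\,(\log2m)(\log2n)\,\frac{1+\la}{\delta}\,.
\end{equation}

The right side of \eqref{projection} does not depend on $\pi$. Theorem
\ref{RR} therefore gives
$$\la^2\le1536e\,C_0^2\,(\log2m)^7(\log2n)\,\frac{1+\la}{\delta}
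\le\frac A{2\delta}\,(1+\la),$$
provided that $C\ge3072e\,C_0^2$ in \eqref{A}. The theorem now follows
from \eqref{solve}.\qed

\begin{rem}
For $P=[0,1]$ we have $\mu(K_p)=1/(2\delta)$, which accounts for the first
term in Theorem \ref{COVER}. For the second, let $j\ge1$ be an integer and
$R=2j^2$. Consider the Delzant polygon with vertices $(\pm R,R^2)$ and
$(s,s(s-1)/2)$, $s=-R,\dots,R$. The point $p=(0,j^2)$ has depth $j^2$. The
edges of slopes $\pm j$ force $|z_1|\le3j/2$ on $K_p$, so
$\mu(K_p)\ge1/(3\sqrt\delta)$, while $A=O(\log2\delta)$.
\end{rem}

\section{Lattice paths and \szego kernels}

We now deduce the remaining theorems of the introduction, and then explain
how Theorem \ref{PATHS} is related to Oda's conjecture.

\subsection{Proof of Theorem \ref{PATHS}}

Let $F$ be the face containing $p=\al/N$ in its relative interior. The
theorem is trivial if $F$ is a vertex. Otherwise, let $\la$ be the
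covering radius of $K_p$ in its linear span $E$, which is the direction
space of $F$. By \S\ref{s-support}, the bound of Theorem \ref{COVER}
applies to $\la$.

For each integer $j$, the affine space $jp+E$ contains a lattice point,
namely $j$ times a vertex of $F$. Hence we can choose lattice points
$$s_j\in jp+\la K_p\qquad(1\le j\le N-1).$$
Put $s_0=0$ and $s_N=\al$. The differences $\beta_j=s_j-s_{j-1}$ are
lattice points of $p+2\la K_p$, and their sum is $\al$. Each number
$N\ell_i(p)$ is an integer, so $\delta(p)\ge1/N$ and $\la\le NA$. This
proves (i).

Suppose now that $\delta(p)\ge16A$. Then $\la\le\frac14$, so $\frac14K_p$
contains a fundamental domain $\Omega$ for $\Z^m\cap E$. In particular
$\vol(\frac14K_p)\ge1$. The set $jp+\frac14K_p$ is covered by translates
$s+\Omega$ with $s\in\Z^m$, and each translate that meets it has
$s\in jp+\frac12K_p$. So there are at least $\vol(\frac14K_p)$ choices of
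a lattice point $s_j\in jp+\frac12K_p$, for each $1\le j\le N-1$. For any
such choices, the differences $\beta_j$ lie in $p+K_p\subset P$. Different
choices give different sequences $(\beta_j)$, which proves (ii).\qed

\subsection{The exact formula for the \szego kernel}

Give $L_P$ the metric induced by the monomial embedding with all
coefficients equal to $1$, and write $\wh\chi_\al$ for the lift of
$\chi_\al$ to the associated circle bundle. As in \cite[\S5.1]{STZ}, the
\szego kernel and the $N$-th power of the pulled-back projective kernel
are
\begin{align*}
\Pi_N(x,y)&=\sum_{\al\in NP\cap\Z^m}\qcal_N(\al)^{-1}\,
\wh\chi_\al(x)\overline{\wh\chi_\al(y)},\\
\Pi_1^N(x,y)&=\sum_{\al\in NP\cap\Z^m}\pcal_N(\al)\,
\wh\chi_\al(x)\overline{\wh\chi_\al(y)}.
\end{align*}
Comparing coefficients and using Theorem \ref{PATHS}(ii), we obtain the
formula of \cite{STZ} on the following subspace, without appealing to
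\eqref{oda}.

\begin{cor}
Let $E_N$ be the orthogonal projection onto the span of the $\wh\chi_\al$
with $\delta(\al/N)\ge16A$. The multiplier $\mathcal M_N$ with eigenvalues
$(\pcal_N(\al)\qcal_N(\al))^{-1}$ is well defined on the range of $E_N$,
and $E_N\Pi_N=\mathcal M_NE_N\Pi_1^N$.
\end{cor}

\begin{rem}
Every monomial factors after being raised to a small power. Indeed,
replacing $P$ and $p$ by $rP$ and $rp$ divides $\mu(K_p)$ by $r$. The
proof of Theorem \ref{PATHS}(i) thus shows that for every
$\al\in NP\cap\Z^m$ and every integer $r\ge2NA$, the section $\chi_\al^r$
is a product of $N$ monomial sections of $L_P^r$.
\end{rem}

\subsection{Proof of Theorem \ref{FANO}}

The polytope $P=\{u:\langle v_i,u\rangle\ge-1,\ 1\le i\le n\}$ is Delzant,
and $n\le3m$ by a theorem of Casagrande \cite{Ca}. Hence
$A=O((\log2m)^8)$. Take $p=0$, so that $\delta(p)=1$ and
$K=K_0=\{z:\max_i|\langle v_i,z\rangle|\le1\}$. By Theorem \ref{COVER},
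$AK+\Z^m=\R^m$.

Let $\Gamma$ be the subgroup generated by $\Z^m\cap2AK$. The sets
$\Gamma+AK$ and $(\Z^m\setminus\Gamma)+AK$ are closed and disjoint, and
they cover $\R^m$. Since $\R^m$ is connected, $\Gamma=\Z^m$. This proves
(i).

For (ii), choose linearly independent $g_1,\dots,g_m\in\Z^m\cap2AK$. There
is a basis $z_1,\dots,z_m$ of $\Z^m$ of the form
$$z_j=a_jg_j+\sum_{l<j}a_{jl}\,g_l,\qquad0<a_j\le1,$$
and it remains a basis if the $a_{jl}$ are changed by integers. Fix $j$.
Replace the $a_{jl}$ by independent random variables of mean zero, each
taking the two values $\{a_{jl}\}$ and $\{a_{jl}\}-1$, where the braces
denote the fractional part. By Hoeffding's inequality, for each $i$ the
event
$$\Big|\sum_{l<j}a_{jl}\langle v_i,g_l\rangle\Big|>2A\sqrt{m\log2n}$$
has probability at most $1/(2n^2)$. So for some choice none of these $n$
events occurs, and then
$\max_i|\langle v_i,z_j\rangle|\le2A(1+\sqrt{m\log2n})$.\qed

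\subsection{The factor one}\label{s-one}

The next proposition justifies the description of Theorem \ref{PATHS}
given in the introduction. Its proof uses two familiar constructions, the
Cayley sum and the iterated wedge (compare \cite{HM}). The bound $n\le2m$
comes from the averaging argument of \cite{Ca}.

\begin{prop}\label{ONE}
The following statements, each taken over all dimensions, are equivalent.
\begin{enumerate}
\item[\rm(a)] Every Delzant polytope satisfies \eqref{oda}.
\item[\rm(b)] For every Delzant polytope $P$ and every
$p\in P\cap\frac12\Z^m$, the set $p+K_p$ contains a lattice point.
\item[\rm(c)] Statement {\rm(b)} holds whenever $n\le2m$ and
$\ell_i(p)=\frac12$ for all $i$.
\end{enumerate}
\end{prop}

\begin{proof}
Statement (b) is the case $N=2$ of (a), and it contains (c).

Assume (b), and let $N\ge2$. The polytope
$\conv\big(P\times\{0\}\cup(N-1)P\times\{1\}\big)$ is Delzant, with facet
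normals $(v_i,(N-2)\kappa_i)$ and $(0,\pm1)$. For $\al\in NP\cap\Z^m$,
apply (b) to its point $\frac12(\al,1)$. This writes $\al$ as the sum of a
lattice point of $P$ and a lattice point of $(N-1)P$. By induction on $N$,
we obtain (a).

Finally assume (c), and let $P$ and $p$ be as in (b). Passing to a face,
we may suppose that $m\ge1$ and that the integers $x_i=2\ell_i(p)$ are all
positive. Let $\wt n=\sum x_i$, and give $\R^{\wt n}$ coordinates $t_{ij}$
with $1\le i\le n$ and $1\le j\le x_i$. Define
$$\wt P=\Big\{t\ge0:\ \text{for some }u\in P,\ \
\sum_jt_{ij}=\ell_i(u)\ \text{ for all }i\Big\},$$
with the lattice induced by $\Z^{\wt n}$. Its dimension is
$\wt m=m+\wt n-n$.

At a vertex $t$ of $\wt P$, the point $u$ is a vertex of $P$, and for each
$i$ at most one $t_{ij}$ is nonzero. So exactly $n-m$ coordinates are
nonzero, and they are positive integers. The other $\wt m$ coordinates
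determine the $\ell_i$ with $i\in I(u)$, hence the point of $\R^m$, and
hence the remaining coordinates, all by integral affine formulas. Thus
$\wt P$ is Delzant, and its primitive facet functions are the $\wt n$
coordinates.

The point $\wt p=(\frac12,\dots,\frac12)$ lies in $\wt P$, so some vertex
has coordinate sum at most $\wt n/2$. Therefore
$\wt n-\wt m=n-m\le\wt n/2$, that is, $\wt n\le2\wt m$. By (c), $\wt P$
has a lattice point with $0\le t_{ij}\le1$. The corresponding point $u$
lies in $\Z^m$, because $P$ is Delzant. It satisfies
$0\le\ell_i(u)\le2\ell_i(p)$ for all $i$, which means that $u\in p+K_p$.
\end{proof}

\begin{rem}
For any lattice polytope $P$ and any $p\in P$, the set $p+mK_p$ contains a
lattice point. Indeed, by Carath\'eodory's theorem, $p=au+(1-a)u'$ with $u$
a vertex, $u'\in P$ and $a\ge1/(m+1)$, and then $u-p\in mK_p$.

Without smoothness, a factor of this order is needed. Let $m+1=2q$ with
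$q\ge2$. Let $P$ be the standard simplex in the hyperplane
$\{\sum t_i=1\}\subset\R^{m+1}$, with the lattice induced by
$\Z^{m+1}+\Z\al$, where $\al=\frac1q(1,\dots,1)$. Then $\al$ is a lattice
point of $2P$; put $p=\al/2$. The coordinates of a lattice point $t$ in
the hyperplane are congruent modulo $1$. They are not all equal, since $p$
is not a lattice point. Hence $|t_i-p_i|\ge\frac12=qp_i$ for some $i$, and
$p+\la K_p$ contains no lattice point if $\la<(m+1)/2$. For $m=3$ this is
the tetrahedron discussed in \cite[\S2.1]{STZ}.
\end{rem}

\begin{thebibliography}{DHNP}

\bibitem[An]{An} G. E. Andrews, A lower bound for the volume of strictly
convex bodies with many boundary lattice points, {\it Trans. Amer. Math.
Soc.} 106 (1963), 270--279.

\bibitem[BM]{BM} J. Bourgain and V. D. Milman, New volume ratio properties
for convex symmetric bodies in $\R^n$, {\it Invent. Math.} 88 (1987),
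319--340.

\bibitem[BGT]{BGT} W. Bruns, J. Gubeladze and N. V. Trung, Normal
polytopes, triangulations, and Koszul algebras, {\it J. Reine Angew.
Math.} 485 (1997), 123--160.

\bibitem[CP]{CP} B. Carl and A. Pajor, Gelfand numbers of operators with
values in a Hilbert space, {\it Invent. Math.} 94 (1988), 479--504.

\bibitem[Ca]{Ca} C. Casagrande, The number of vertices of a Fano polytope,
{\it Ann. Inst. Fourier} 56 (2006), 121--130.

\bibitem[CPS]{CPS} L. Crespo, \'A. Pelayo and F. Santos, Ewald's
conjecture and integer points in algebraic and symplectic toric geometry,
arXiv:2310.10366.

\bibitem[CL]{CL} J. Curtis and G. Liu, Integer decomposition property of
three-dimensional smooth polytopes: a shorter proof, arXiv:2610.17270.

\bibitem[DHNP]{DHNP} S. Di Rocco, C. Haase, B. Nill and A. Paffenholz,
Polyhedral adjunction theory, {\it Algebra Number Theory} 7 (2013),
2417--2446.

\bibitem[Ew]{Ew} G. Ewald, On the classification of toric Fano varieties,
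{\it Discrete Comput. Geom.} 3 (1988), 49--54.

\bibitem[EW]{EW} G. Ewald and U. Wessels, On the ampleness of invertible
sheaves in complete projective toric varieties, {\it Results Math.} 19
(1991), 275--278.

\bibitem[Fu]{Fu} W. Fulton, {\it Introduction to Toric Varieties}, Ann. of
Math. Studies 131, Princeton Univ. Press, 1993.

\bibitem[Gu]{Gu} J. Gubeladze, Convex normality of rational polytopes with
long edges, {\it Adv. Math.} 230 (2012), 372--389.

\bibitem[HM]{HM} C. Haase and I. V. Melnikov, The reflexive dimension of a
lattice polytope, {\it Ann. Comb.} 10 (2006), 211--217.

\bibitem[KL]{KL} R. Kannan and L. Lov\'asz, Covering minima and
lattice-point-free convex bodies, {\it Ann. of Math.} 128 (1988),
577--602.

\bibitem[Le]{Le} D. R. Lewis, Ellipsoids defined by Banach ideal norms,
{\it Mathematika} 26 (1979), 18--29.

\bibitem[Ma]{Ma} A. M. Macbeath, A theorem on non-homogeneous lattices,
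{\it Ann. of Math.} 56 (1952), 269--293.

\bibitem[Ob]{Ob} M. \O bro, An algorithm for the classification of smooth
Fano polytopes, arXiv:0704.0049.

\bibitem[Od]{Od} T. Oda, Problems on Minkowski sums of convex lattice
polytopes, arXiv:0812.1418.

\bibitem[QT]{QT} {\it Quadratic triangulations of smooth reflexive
polytopes}, preprint, arXiv:2612.09770.

\bibitem[RS]{RS} O. Regev and N. Stephens-Davidowitz, A reverse Minkowski
theorem, {\it Ann. of Math.} 199 (2024), 1--49.

\bibitem[RR]{RR} V. Reis and T. Rothvoss, The subspace flatness conjecture
and faster integer programming, {\it Proc. 64th IEEE Symposium on
Foundations of Computer Science} (2023); arXiv:2303.14605.

\bibitem[STZ]{STZ} B. Shiffman, T. Tate and S. Zelditch, Harmonic analysis
on toric varieties, in {\it Explorations in Complex and Riemannian
Geometry}, Contemp. Math. 332, Amer. Math. Soc., 2003, 267--286.

\end{thebibliography}

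\end{document}
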